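\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

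\begin{document}

\title[Harish-Chandra modules for $\mathfrak{sl}_2\ltimes L(n)$]
{Harish-Chandra modules for $\mathfrak{sl}_2\ltimes L(n)$ and other
Lie algebras with abelian radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quiver and relations for the category of
$\mathfrak{sl}_2$-Harish-Chandra modules over $\mathfrak{sl}_2\ltimes L(n)$,
for every $n$ and every radical central character. We also decide when this
category is semi-simple, discrete, tame or wild. Both results are proved for
all Lie algebras with abelian radical. They extend a theorem of Mazorchuk and
Mr{\dj}en for $n=4$ and imply three of their conjectures.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The base field is $\C$ throughout. Let $\LL=\g\ltimes\rr$ be a
finite-dimensional Lie algebra in which $\g$ is semi-simple and $\rr$ is an
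abelian ideal. Such an $\LL$ is known as a \emph{generalized Takiff Lie
algebra}. Our main examples are the \emph{conformal Galilei algebras}
\[ \LL^n:=\mathfrak{sl}_2\ltimes L(n),\qquad n\geq 1, \]
where $L(n)$ is the simple $\mathfrak{sl}_2$-module of highest weight $n$.
An $\LL$-module is a \emph{$\g$-Harish-Chandra module} if it is a direct sum of
simple finite-dimensional $\g$-modules, each occurring finitely many times.
The algebra $Z:=\Sym(\rr)^\g$ is central in the enveloping algebra of $\LL$,
and its characters are called \emph{radical central characters}. We study the
category $\F_\chi$ of finitely generated $\g$-Harish-Chandra modules on which
$Z$ acts by a character $\chi$.

These modules were introduced by Mazorchuk and Mr{\dj}en in \cite{MM20}, where
the simple ones and their extensions were found for $\LL^2$. The main result
of their second paper, \cite[Theorem~24]{MM21}, gives the quiver and relations
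of $\F_\chi$ for $\LL^4$, when $\chi$ is a non-zero point $(\mu^2,\mu^3)$ of a
cuspidal curve in $\Spec Z=\C^2$. The proof uses highest weight modules, and
these are not available for the remaining non-zero $\chi$, nor for odd $n$.
Further obstacles are exhibited in \cite{MM21} for $n=5,6$: the algebra $Z$ is
not polynomial, and $\Sym(\rr)$ is not free over it.

We remove all restrictions on $n$ and $\chi$, and allow $\g$ and $\rr$ to be
arbitrary. Let $G$ be the simply connected group with Lie algebra $\g$. The
character $\chi$ determines a closed orbit $Gx\subseteq\rr^*$. Let $H$ be the
stabilizer of $x$, and let $W$ be the sum of the non-trivial simple
$H$-submodules of the conormal space to the orbit at $x$. Our results are as
follows.
\begin{itemize}
\item The Gabriel quiver of $\F_\chi$ is the McKay quiver of $W$, and the
relations are given by two closed formulas which require no knowledge of
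generators of $Z$. This is the main result, Theorem~\ref{thm:quiver}. It also
describes the finite length modules on which $Z$ does not act by scalars.
Theorem~\ref{thm:galilei} lists the resulting quivers for all $\LL^n$.
\item The category $\F_\chi$ is semi-simple exactly when $W=0$. It is tame
exactly when $\dim W\leq1$, or $\dim W=2$ and $H$ preserves a non-degenerate
quadratic form on $W$. Otherwise it is wild, see Theorem~\ref{thm:type}.
\item For $\LL^n$, there are exactly six pairs $(n,H)$ for which $\F_\chi$ is
tame and not semi-simple. They have $n\in\{4,5,6,8\}$. The one treated in
\cite{MM21} is the only one without continuous families of indecomposable
modules of finite length, see Theorem~\ref{thm:galileitype}.
\item The three conjectures on simplicity of universal modules,
\cite[Conjecture~9]{MM20} and \cite[Conjectures~25 and~28]{MM21}, are true, see
Corollaries~\ref{cor:takiff} and~\ref{cor:conj}.
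\end{itemize}
Non-abelian radicals, such as those of the central extensions of $\LL^n$, are
not considered here.

In place of highest weight theory we use Luna's slice theorem \cite{Lun73}.
Several other ingredients have antecedents. The description of the
\emph{simple} modules by orbits and stabilizers is Mackey's little group
method. It was carried out for Cartan motion groups in \cite{CD81,Rad88} and
for general motion groups in \cite{GE26}, and we claim no novelty for it. The
role of the normal space in extensions of induced group representations goes
back to \cite{Gui79}. McKay quivers with commutation relations appear in
\cite{BSW10} for finite groups, and in \cite{Mak12} for finite-dimensional
$\LL$-modules. For finite $H$, our tameness criterion is an equivariant form of
Drozd's criterion for commutative algebras \cite{Dro72}. Its proof rests on the
counting of parameters as in \cite{dlP91}, which we adapt to arbitrary
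reductive $H$.

Section~\ref{s2} fixes notation, Section~\ref{s3} treats a general $\LL$, and
Section~\ref{s4} treats $\LL^n$. The proof of Theorem~\ref{thm:type} is
postponed to Section~\ref{s5}, which is independent of Section~\ref{s4}.
Statement numbers in \cite{MM20,MM21} refer to the arXiv versions.

\section{Notation and preliminaries}\label{s2}

\subsection{$\g$-Harish-Chandra modules as equivariant modules}

Reductive groups may be disconnected, and their modules are always rational.
For a reductive group $H$, let $\widehat H$ be a set of representatives of the
simple $H$-modules, and put $[M:\sigma]:=\dim\Hom_H(\sigma,M)$ for
$\sigma\in\widehat H$. Suppose that $H$ acts on a finitely generated
commutative algebra $A$. An \emph{$(A,H)$-module} is an $H$-module $M$ with an
$H$-equivariant action of $A$. By Hilbert's finiteness theorem, if $M$ is
finitely generated over $A$, then each $\Hom_H(\sigma,M)$ is finitely generated
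over $A^H$.

Put $X:=\rr^*$ and $S:=\Sym(\rr)=\C[X]$, so that $Z=S^G$. The $\g$-locally
finite $\LL$-modules are the same as the $(S,G)$-modules. By the PBW theorem,
such a module is finitely generated over $\LL$ if and only if it is finitely
generated over $S$.

\begin{lemma}\label{lem:HC}
A finitely generated $(S,G)$-module $M$ is a $\g$-Harish-Chandra module if and
only if it is annihilated by an ideal of finite codimension in $Z$.
\end{lemma}

\begin{proof}
The ``if'' part follows from Hilbert's theorem. Conversely, $M$ is generated by
the sum of finitely many isotypic components. This sum is finite-dimensional
and $Z$-stable, and its annihilator in $Z$ annihilates $M$.
\end{proof}

Let $\mm_\chi\subset Z$ be the kernel of $\chi$. By Lemma~\ref{lem:HC}, the
category of all finitely generated $\g$-Harish-Chandra modules is the direct
sum of the categories $\HH_\chi$ of finitely generated $(S,G)$-modules
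annihilated by some power of $\mm_\chi$. The category
$\F_\chi\subseteq\HH_\chi$ consists of those annihilated by $\mm_\chi$. For a
simple $G$-module $L(\lambda)$, the \emph{universal module} of
\cite{MM20,MM21} is
\[ Q(\lambda,\chi):=(S/\mm_\chi S)\otimes L(\lambda). \]

\subsection{The slice}

Fix $\chi$ and view it as a point of $X\git G=\Spec Z$. Its fiber in $X$
contains a unique closed orbit $Gx$, and the stabilizer $H$ of $x$ is
reductive. Choose an $H$-stable complement $N$ to $\g x$ in $X$. We use the
slice theorem in the following form, see \cite{Lun73} or \cite[\S6]{PV94}.

\begin{theorem}[Luna]\label{thm:luna}
There is $f\in\C[N]^H$ with $f(0)\neq0$ such that, for
$N_f:=\{y\in N: f(y)\neq0\}$, the map $G\times^HN_f\to X$,
$[g,y]\mapsto g(x+y)$, induces an \'etale map $N_f\git H\to X\git G$ and an
isomorphism
\[ G\times^HN_f\cong X\times_{X\git G}(N_f\git H). \]
\end{theorem}

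Write $N^*=(N^*)^H\oplus W$ as $H$-modules, and let $K$ be the kernel of
$H\to GL(W)$. Let $\nn\subset\C[N]^H$ be the ideal of invariants vanishing at
$0$, and put
\[ R:=\C[N]/\nn\C[N]=\Sym(W)\big/\big(\Sym(W)^H_+\big). \]
Here the subscript $+$ denotes the part of positive degree. The algebra $R$ is
graded and generated by $R_1=W$, and $R^H=\C$.

\section{$\g$-Harish-Chandra modules for generalized Takiff Lie algebras}
\label{s3}

\subsection{Reduction to the slice}

For $r\in\rr$, let $\iota(r)\in\C[N]$ be the function
$y\mapsto\langle x+y,r\rangle$. For a $(\C[N],H)$-module $M$, let
$\I(M):=(\C[G]\otimes M)^H$ be the space of regular maps $\phi\colon G\to M$
satisfying $\phi(gh)=h^{-1}\phi(g)$ for $h\in H$. It is an $(S,G)$-module, with
$G$ acting by left translations and
\[ (r\phi)(g):=\iota(g^{-1}r)\,\phi(g),\qquad r\in\rr. \]

\begin{proposition}\label{prop:slice}
The functor $\I$ is an equivalence from the category of finitely generated
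$(\C[N],H)$-modules annihilated by a power of $\nn$ to $\HH_\chi$. It restricts
to an equivalence from the category of finitely generated $(R,H)$-modules to
$\F_\chi$, and $\I(R)\cong Q(0,\chi)$.
\end{proposition}

\begin{proof}
Fix $k\geq1$ and put $N_k:=\Spec\big(\C[N]/\nn^k\C[N]\big)$. The \'etale map in
Theorem~\ref{thm:luna} sends the image of $0$ to $\chi$, so it induces an
isomorphism $Z/\mm_\chi^k\cong\C[N]^H/\nn^k$. Reducing the isomorphism of that
theorem modulo $\nn^k$ therefore gives an isomorphism of $G$-schemes
\[ G\times^HN_k\cong\Spec(S/\mm_\chi^kS). \]
The scheme $G\times N_k$ is a principal $G$-bundle over $N_k$ and a principal
$H$-bundle over $G\times^HN_k$. By descent, both the $H$-equivariant coherent
sheaves on $N_k$ and the $G$-equivariant coherent sheaves on $G\times^HN_k$ are
equivalent to the $G\times H$-equivariant coherent sheaves on $G\times N_k$.
The resulting equivalence is $M\mapsto(\C[G]\otimes M)^H$, and it preserves the
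structure sheaves. The function $r\in\rr$ pulls back to
$[g,y]\mapsto\iota(g^{-1}r)(y)$, so this equivalence is $\I$. The case $k=1$
gives the second assertion, and the union over all $k$ gives the first.
\end{proof}

\subsection{Simple and projective modules}

Regard $\sigma\in\widehat H$ as an $(R,H)$-module annihilated by $R_+$, and put
\[ V(\sigma):=\I(\sigma),\qquad P(\sigma):=\I(R\otimes\sigma). \]

\begin{proposition}\label{prop:proj}
\begin{enumerate}[(a)]
\item The $V(\sigma)$, $\sigma\in\widehat H$, are pairwise non-isomorphic and
exhaust the simple objects of $\F_\chi$ and of $\HH_\chi$. We have
$[V(\sigma):L(\lambda)]=[L(\lambda)|_H:\sigma]$.
\item The module $P(\sigma)$ is a projective cover of $V(\sigma)$ in $\F_\chi$,
and
\[ \rad^lP(\sigma)/\rad^{l+1}P(\sigma)\cong
\bigoplus_{\tau\in\widehat H}V(\tau)^{\oplus[R_l\otimes\sigma:\tau]},
\qquad l\geq0. \]
\item We have
$Q(\lambda,\chi)\cong\bigoplus_\sigma P(\sigma)^{\oplus[L(\lambda)|_H:\sigma]}$.
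\end{enumerate}
\end{proposition}

\begin{proof}
A simple object of $\HH_\chi$ is annihilated by $\mm_\chi$, so it suffices to
consider $(R,H)$-modules. Let $M$ be a simple one and let $\sigma\subseteq M$
be a simple $H$-submodule. Then $M$ is a quotient of $R\otimes\sigma$. Since
$R^H=\C$, the multiplicity $[R\otimes\sigma:\sigma]$ is finite. Hence, for
large $l$, the module $R_{\geq l}\otimes\sigma$ does not contain $\sigma$, and
neither does its image $R_+^lM$. Thus $R_+M\neq M$, so $R_+M=0$ and $M=\sigma$.
Together with Frobenius reciprocity, this proves (a).

For any finitely generated $(R,H)$-module $M$, the quotient $M/R_+M$ is
semi-simple, and $R_+$ annihilates all simple modules. So $\rad M=R_+M$. The
module $R\otimes\sigma$ is projective because it represents the exact functor
$\Hom_H(\sigma,-)$. This proves (b). Claim (c) follows from
$\I(R\otimes L(\lambda))\cong\I(R)\otimes L(\lambda)$.
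\end{proof}

\begin{corollary}\label{cor:ss}
The following are equivalent: the module $Q(0,\chi)$ is simple; the category
$\F_\chi$ is semi-simple; $W=0$.
\end{corollary}

\begin{proof}
If $W=0$, then $R=\C$. If $W\neq0$, then $Q(0,\chi)=P(\C)$ has a non-zero
radical.
\end{proof}

\subsection{The quiver of $\F_\chi$}

Let $U$ be a finite-dimensional $H$-module. Its \emph{McKay quiver}
$\Gamma(U)$ has vertex set $\widehat H$, and its arrows
$a\colon\sigma\to\tau$ are the elements of a chosen basis of
$\Hom_H(U\otimes\sigma,\tau)$. Only finitely many arrows start or end at each
vertex. Paths are composed from right to left. An arrow $a\colon\sigma\to\tau$
and a vector $w\in U$ define a linear map $a(w)\colon\sigma\to\tau$. The
\emph{commutation relations} are
\begin{equation}\label{eq:C}\tag{C}
\sum_{ba\colon\sigma\to\tau}\xi\big(b(w)a(w')-b(w')a(w)\big)\cdot ba=0,
\end{equation}
for all $\sigma,\tau\in\widehat H$, $w,w'\in U$ and
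$\xi\in\Hom_\C(\sigma,\tau)^*$. The \emph{trace relations} are
\begin{equation}\label{eq:T}\tag{T}
\sum_{a_l\cdots a_1\colon\sigma\to\sigma}
\tr\big(a_l(w)\cdots a_1(w)\big)\cdot a_l\cdots a_1=0,
\end{equation}
for all $\sigma\in\widehat H$, $w\in U$ and $l\geq2$. The sums run over all
paths of length $2$, respectively $l$, with the indicated endpoints.

We can now state our main result.

\begin{theorem}\label{thm:quiver}
Let $\LL$ be a generalized Takiff Lie algebra and $\chi$ any radical central
character.
\begin{enumerate}[(a)]
\item The Gabriel quiver of $\F_\chi$ is $\Gamma(W)$, and $\F_\chi$ is
equivalent to the category of finitely generated representations of $\Gamma(W)$
with relations \eqref{eq:C} and \eqref{eq:T}.
\item The modules $V(\sigma)$ and $V(\tau)$ lie in the same block of $\F_\chi$
if and only if $\Hom_K(\sigma,\tau)\neq0$.
\item The finite length objects of $\HH_\chi$ form a category equivalent to
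that of finite-dimensional nilpotent representations of $\Gamma(N^*)$ with
relations \eqref{eq:C}.
\end{enumerate}
\end{theorem}

\begin{proof}
Write an $H$-module as $M=\bigoplus_\sigma\sigma\otimes M_\sigma$. By Schur's
lemma, every equivariant map $U\otimes M\to M$ lets $w\in U$ act as
\[ \sum_a a(w)\otimes M_a, \]
for unique linear maps $M_a\colon M_\sigma\to M_\tau$, one for each arrow
$a\colon\sigma\to\tau$. This identifies $H$-modules equipped with such a map
with representations of $\Gamma(U)$, compatibly with morphisms. The operators
given by the elements of $U$ commute if and only if \eqref{eq:C} holds. So
$(\Sym(U),H)$-modules are the same as representations of $\Gamma(U)$ satisfying
\eqref{eq:C}. For $U=N^*$, Propositions~\ref{prop:slice} and
\ref{prop:proj}(a) now give (c).

Take $U=W$, and let $M$ be a $(\Sym(W),H)$-module. Denote by $\pi$ the
equivariant projection of an $H$-module onto its invariants. The powers $w^l$,
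$w\in W$, span $\Sym^l(W)$, so the elements $\pi(w^l)$ span $\Sym^l(W)^H$. The
$(\sigma,\tau)$-component of the action on $M$ is an equivariant map
\[ \Sym^l(W)\to\Hom_\C(\sigma,\tau)\otimes\Hom_\C(M_\sigma,M_\tau), \]
where $H$ acts trivially on the last factor. It sends $w^l$ to
\[ \sum_{a_l\cdots a_1\colon\sigma\to\tau}
a_l(w)\cdots a_1(w)\otimes M_{a_l}\cdots M_{a_1}, \]
and it commutes with $\pi$. On $\Hom_\C(\sigma,\tau)$, the map $\pi$ is zero if
$\sigma\neq\tau$, and is
$\varphi\mapsto\frac{\tr\varphi}{\dim\sigma}\,\mathrm{id}$ if $\sigma=\tau$.
Therefore $\pi(w^l)$ annihilates $M$ if and only if \eqref{eq:T} holds for
these $w$ and $l$ at every vertex. As $W^H=0$, it follows that the
$(R,H)$-modules are exactly the representations satisfying \eqref{eq:C} and
\eqref{eq:T}. Being finitely generated is preserved by this equivalence, so
Proposition~\ref{prop:slice} gives the equivalence in (a). The Gabriel quiver
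is read off from Proposition~\ref{prop:proj}(b) with $l=1$.

The blocks correspond to the connected components of $\Gamma(W)$. Two vertices
$\sigma$ and $\tau$ are connected if and only if $\sigma^*\otimes\tau$ has a
common simple summand with a tensor power of $W\oplus W^*$. Since $W$ is a
faithful $H/K$-module, the simple summands of these tensor powers are exactly
the simple $H/K$-modules. So the condition is $(\sigma^*\otimes\tau)^K\neq0$,
which proves (b).
\end{proof}

\begin{remark}\label{rem:bound}
The proof shows that it suffices to impose \eqref{eq:T} for $l\leq\beta$, if
$\Sym(W)^H$ is generated in degrees at most $\beta$. For finite $H$ one can
take $\beta=|H|$, by Noether's bound. We do not claim that the relations are
minimal.
\end{remark}

\subsection{Representation type}\label{s3.4}

Fix a finite set of simple objects of $\F_\chi$ and an integer $l$. By
Theorem~\ref{thm:quiver}, the finite length objects with composition factors in
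this set and Loewy length at most $l$ are the modules over a finite-dimensional
algebra. We call this algebra a \emph{truncation} of $\F_\chi$. We say that
$\F_\chi$ is
\begin{itemize}
\item \emph{discrete} if all its truncations have finite representation type,
\item \emph{tame} if all its truncations are tame (finite type included),
\item \emph{wild} if some truncation is wild.
\end{itemize}
The same terms apply to $\HH_\chi$. By Drozd's theorem \cite{Dro80}, every
finite-dimensional algebra is either tame or wild, and not both. Hence the same
holds for these categories.

Call $W$ an \emph{orthogonal plane} if $\dim W=2$ and $\Sym^2(W)^H$ contains a
non-degenerate element.

\begin{theorem}\label{thm:type}
\begin{enumerate}[(a)]
\item The category $\F_\chi$ is tame if $\dim W\leq1$ or $W$ is an orthogonal
plane. Otherwise it is wild.
\item The category $\F_\chi$ is discrete if and only if $\dim W\leq1$, or $W$
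is an orthogonal plane and $H/K$ is infinite.
\item The category $\HH_\chi$ is discrete if $\dim N\leq1$. Otherwise it is
wild.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{s5}. The first application is
\cite[Conjecture~9]{MM20}, which asserts that $Q(0,\chi)$ is simple for generic
$\chi$ when $\rr$ is the adjoint module. The geometry behind it is due to
Kostant \cite{Kos63}.

\begin{corollary}\label{cor:takiff}
Let $\rr$ be the adjoint $\g$-module, and identify $X$ with $\g$. If $x$ is
regular, then $Q(0,\chi)$ is simple and $\F_\chi$ is semi-simple. Otherwise
$Q(0,\chi)$ is not simple and $\F_\chi$ is wild.
\end{corollary}

\begin{proof}
The closed orbits are those of the semi-simple elements. The group $H$ is
connected, and we may take for $N$ its Lie algebra $\g_x$. So
$W\cong[\g_x,\g_x]$, which is zero for regular $x$ and has dimension at least
$3$ otherwise.
\end{proof}

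\section{$\mathfrak{sl}_2$-Harish-Chandra modules for
$\mathfrak{sl}_2\ltimes L(n)$}\label{s4}

\subsection{Closed orbits}

In this section $\LL=\LL^n$ and $G=SL_2$. We identify $L(k)$ with the space of
binary forms of degree $k$ in $u,v$, and $X$ with $L(n)$. Let $T=T_0$ be the
diagonal torus and, for $r\geq1$, let $T_r\subset T$ be its subgroup of order
$r$. Put $s:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\widetilde T:=T\cup sT$. By the classical description of closed orbits of
binary forms, see \cite{PV94}, we may assume that one of the following holds.
\begin{enumerate}[(I)]
\item $x=0$. We then write $\chi=0$. Here $H=G$ and $W=L(n)$.
\item $n$ is even and $x=c(uv)^{n/2}$ with $c\neq0$. Here $H=T$ if
$n\equiv2\pmod4$, and $H=\widetilde T$ if $4\mid n$. The space $\g x$ has
weights $\pm2$, so $W$ has a basis of vectors $w_j$ of weight $j$, where
\[ j\in J:=\{\pm4,\pm6,\dots,\pm n\}. \]
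\item $n\geq3$ and $x$ is \emph{stable}, that is, $x\neq0$ and all its roots
have multiplicity less than $n/2$. Here $H$ is finite and
$N\oplus L(2)\cong L(n)$ as $H$-modules.
\end{enumerate}
In (II), the functional $x$ vanishes on all weight vectors of $\rr$ of non-zero
weight. For $n=4$, the generators $C_2,C_3$ of $Z$ used in \cite{MM21} take the
values $\mu^2,\mu^3$ on it, where $\mu\neq0$ is the value of $x$ on their zero
weight vector $v_0$. So the setting of \cite[Theorem~24]{MM21} is case (II)
with $n=4$.

\subsection{The quivers}

Suppose that $4\mid n$. Let $\Delta_n$ be the quiver with vertices
$0^+,0^-,1,2,3,\dots$ and the following arrows:
\begin{itemize}
\item $e_{k,j}\colon k\to|k+j|$, for $k>0$ and $j\in J$ with $k+j\neq0$,
\item $a_j^\pm\colon0^\pm\to j$ and $b_j^\pm\colon j\to0^\pm$, for positive
$j\in J$.
\end{itemize}
Extend the notation $e_{k,j}$ to all $k\in\Z$ and $j\in J$ by
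\begin{gather*}
e_{k,j}:=e_{-k,-j}\quad(k<0,\ k+j\neq0),\\
e_{0,\pm j}:=a_j^+\pm a_j^-,\qquad e_{\pm j,\mp j}:=b_j^+\pm b_j^-\quad(j>0).
\end{gather*}
For $k\in\Z$ and $j_1,\dots,j_l\in J$, put
\[ [k;j_1,\dots,j_l]:=
e_{k+j_1+\dots+j_{l-1},\,j_l}\cdots e_{k+j_1,\,j_2}\,e_{k,\,j_1}. \]

\begin{theorem}\label{thm:galilei}
For $\LL^n$, the category $\F_\chi$ has the following quiver and relations.
\begin{enumerate}[(a)]
\item Let $\chi=0$. The vertices are the integers $k\geq0$. There is one arrow
$a\colon k\to k+n-2i$ for each $0\leq i\leq\min(k,n)$. The relations are
\eqref{eq:C} and \eqref{eq:T}, where $a(w)$ is the transvectant
\[ a(w)F=\sum_{p=0}^i(-1)^p\binom ip
\frac{\partial^iw}{\partial u^{i-p}\partial v^p}\,
\frac{\partial^iF}{\partial u^p\partial v^{i-p}},
\qquad w\in L(n),\ F\in L(k). \]
\item Let $H=T_r$, where $r=0$ or $r\geq3$. Let $J_r$ be the multiset obtained
from the residues of $n,n-2,\dots,-n$ in $\Z/r\Z$ by deleting one copy of $2$,
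one copy of $-2$, and all zeros. The vertices are the $k\in\Z/r\Z$. There is
one arrow $w_j\colon k\to k+j$ for each $k$ and each member $j$ of $J_r$. The
relations say that $w_iw_j=w_jw_i$ and that every oriented cycle of positive
length is zero.
\item Let $H=\widetilde T$. The quiver is $\Delta_n$. The relations are, for
all $k\in\Z$ and $l\geq2$,
\begin{gather*}
[k;i,j]=[k;j,i]\qquad(i,j\in J),\\
[k;j_1,\dots,j_l]+[k;-j_1,\dots,-j_l]=0\qquad(j_1+\dots+j_l=0).
\end{gather*}
\item Let $H$ be any finite group as in (III). Let $\mathsf M_0$ be the
identity matrix on $\widehat H$, let $\mathsf M_1$ be the adjacency matrix of
$\Gamma(L(1))$, and put $\mathsf M_{k+1}:=\mathsf M_1\mathsf M_k-\mathsf
M_{k-1}$. The quiver has adjacency matrix
\[ \mathsf M_n-\mathsf M_2-\big(\dim L(n)^H-\dim L(2)^H\big)\mathsf M_0, \]
and the relations are \eqref{eq:C} and \eqref{eq:T} with $l\leq|H|$.
\end{enumerate}
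These cases cover all $n$ and all $\chi$.
\end{theorem}

\begin{proof}
Claims (a) and (d) follow from Theorem~\ref{thm:quiver},
Remark~\ref{rem:bound} and the Clebsch--Gordan rule. In (d), the matrix
$\mathsf M_k$ is the adjacency matrix of $\Gamma(L(k))$.

In (b), the multiset of weights of $W$ is $J_r$, and an $H$-module is a
$\Z/r\Z$-graded vector space. The invariants in $\Sym(W)$ are spanned by the
monomials of weight zero, and these act as the oriented cycles.

For (c), note that $s^2=-1$ acts trivially on $W$, so we may assume that
$sw_j=w_{-j}$ for all $j\in J$. Let $M=\bigoplus_{k\in\Z}M_k$ be the weight
decomposition of an $H$-module. Let $\theta$ act on $M_k$ as $s$ for even $k$,
and as $\sqrt{-1}\,s$ for odd $k$. Then $\theta^2=1$ and $\theta M_k=M_{-k}$.
For $k>0$, we identify $M_{-k}$ with $M_k$ by means of $\theta$. Thus $M$ is
equivalent to the collection of the spaces $M_k$, $k>0$, and the two
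eigenspaces $M_{0^\pm}$ of $\theta$ on $M_0$.

An equivariant map $W\otimes M\to M$ is a family of operators $w_j$ of degree
$j$ such that $w_{-j}=\theta w_j\theta$. Such a family is freely determined by
the maps $w_j\colon M_k\to M_{k+j}$ for $k>0$, $j\in J$, and
$w_j\colon M_0\to M_j$ for $j>0$. The components of these maps are the arrows
of $\Delta_n$. The identity $w_{-j}=\theta w_j\theta$ then shows that $w_j$
acts on $M_k$ as $e_{k,j}$, for all $k$ and $j$. So the first family of
relations expresses commutativity. The second one expresses the vanishing of
the elements
\[ w_{j_1}\cdots w_{j_l}+w_{-j_1}\cdots w_{-j_l},\qquad j_1+\dots+j_l=0, \]
which span $\Sym(W)^H_+$.
\end{proof}

\begin{remark}
For $n=4$, we have $R=\C[w_4,w_{-4}]/(w_4w_{-4})$, and the relations in (c)
reduce to $[k;4,-4]=[k;-4,4]=0$. The quiver $\Delta_4$ has three components,
and a loop $e_{2,-4}$ whose square is zero. The case $k=0$ gives
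$b_4^\epsilon a_4^{\epsilon'}=0$ for all signs $\epsilon,\epsilon'$. The case
$k=4$ gives $a_4^+b_4^++a_4^-b_4^-=0$, and all other $2$-cycles vanish. After
changing the sign of $b_4^-$, this is \cite[Theorem~24]{MM21}. For $n\geq6$ in
case (II), we have $K=\{\pm1\}$, so there are two blocks.
\end{remark}

\subsection{Semi-simple, tame and wild cases}

\begin{theorem}\label{thm:galileitype}
For $\LL^n$, the following holds.
\begin{enumerate}[(a)]
\item The category $\F_\chi$ is semi-simple if and only if $\chi\neq0$ and
either $n\in\{2,3\}$, or $n=4$ and $x$ is stable, or $n\geq5$ and
$H\subseteq\{\pm1\}$.
\item It is discrete and not semi-simple if and only if
$(n,H)=(4,\widetilde T)$.
\item It is tame and not discrete if and only if, up to conjugation, $(n,H)$ is
one of
\[ (5,T_3),\quad(5,T_5),\quad(6,T_4),\quad(6,T_6),\quad(8,T_4). \]
All five pairs occur. Each block is then given by the double of an oriented
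cycle with $\rho=3,5,2,3,2$ vertices, respectively. If $w_+$ and $w_-$ denote
the arrows in the two directions, the relations are
$w_+w_-=w_-w_+=w_+^\rho=w_-^\rho=0$.
\item In all other cases, $\F_\chi$ is wild.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $d:=\dim W$. We apply Corollary~\ref{cor:ss} and Theorem~\ref{thm:type}. In
case (I), either $d\geq3$, or $W=L(1)$ and $\Sym^2(W)^H=0$. So $\F_0$ is wild.
In case (II), we have $d=n-2$. For $n=4$, the element $w_4w_{-4}$ is invariant
and $H/K$ is infinite. This settles (II).

Consider case (III). If $H\subseteq\{\pm1\}$, then $H$ acts trivially on $X$,
so $d=0$. Otherwise $H$ contains a cyclic subgroup of order $r\geq3$, which we
conjugate to $T_r$. Then $d\geq|J_r|$, with equality if $H=T_r$. Since a stable
form is not a monomial, some non-zero weight of $L(n)$ is divisible by $r$. In
particular, $r\leq n$.

Let $n$ be odd. Then $-1\notin H$, so $H$ has odd order and is cyclic. Taking
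$H=T_r$, we get
\[ d=n-1-2\left\lfloor\frac{n+r}{2r}\right\rfloor\geq\frac{2n-6}{3}. \]
For $n=3$, we have $r=3$ and $d=0$. For $n=5$, we have $r\in\{3,5\}$ and $d=2$.
For $n\geq7$, we have $d\geq3$.

Let $n=2m$ be even. Then $-1\in H$. Each $h\in H\setminus\{\pm1\}$ generates,
together with $-1$, a conjugate of some $T_{2p}$ with $2\leq p\leq m$, and
\[ |J_{2p}|=2\cdot\#\{i: 2\leq i\leq m,\ p\nmid i\}. \]
For $m=2$ this is zero. So every element of $H$ acts trivially on $N$, and
$d=0$. For $m\geq3$ we have $|J_{2p}|\geq2$, with equality exactly for
$(m,p)=(3,2),(3,3),(4,2)$. This settles the case of cyclic $H$.

Suppose that $m\geq3$, that $H$ is not cyclic, and that $d\leq2$. By the last
formula, $d=2$, and each $h\in H\setminus\{\pm1\}$ acts on $W$ with two
mutually inverse eigenvalues different from $1$. Hence $H/\{\pm1\}$ embeds into
$SL(W)$ and has at most one involution. But it is a non-cyclic finite subgroup
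of $PGL_2$, so it is dihedral, $A_4$, $S_4$ or $A_5$, and has at least three
involutions. This contradiction shows that $d\geq3$.

For the five pairs in (c), we have $J_r=\{j,-j\}$, where $j$ has order $\rho$
in $\Z/r\Z$. Thus $W$ is an orthogonal plane, and
Theorem~\ref{thm:galilei}(b) gives the stated quivers and relations.

It remains to check that these pairs occur. For $n=5$, take $u^4v+uv^4$ and
$u^5+v^5$. For the other three, we apply Theorem~\ref{thm:luna} at
$x=(uv)^{n/2}$. It implies that, for $y\in N_f$, the stabilizer of $x+y$ in $G$
is the stabilizer of $y$ in $H$. Let $y$ be a generic multiple of
\[ u^5v+uv^5,\qquad u^6+v^6,\qquad\text{or}\qquad u^8+u^6v^2+u^2v^6+2v^8. \]
Then $x+y$ has simple roots, so it is stable. The stabilizers of $y$ in $T$ are
$T_4$, $T_6$ and $T_4$, respectively. In the last case, an element
$u\mapsto tv$, $v\mapsto-t^{-1}u$ of $sT$ cannot fix $y$, since this would
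require $t^4=1$ and $t^8=2$.
\end{proof}

The next corollary contains \cite[Conjectures~25 and~28]{MM21}.

\begin{corollary}\label{cor:conj}
Let $n=3$ and $\chi\neq0$, or let $n=4$ and $\chi\neq(\mu^2,\mu^3)$ for all
$\mu\in\C$. Then $Q(0,\chi)$ is simple. Moreover, $\F_\chi$ is equivalent to
the category of finite-dimensional modules over the cyclic group of order $3$,
respectively the quaternion group of order $8$.
\end{corollary}

\begin{proof}
In both cases $x$ is stable and $W=0$, so it remains to identify $H$. A stable
cubic is conjugate to a multiple of $u^3+v^3$, and the previous proof gives
$H=T_3$. A stable quartic is conjugate to a form $a(u^4+v^4)+bu^2v^2$, which is
fixed by the quaternion group $T_4\cup sT_4$. By the previous proof, the
subgroup $H/\{\pm1\}$ of $PGL_2$ has exponent $2$. Hence $|H|\leq8$.
\end{proof}

\begin{remark}
The arXiv version of \cite{Mak12} lists $\LL^1$ among the tame Lie algebras, in
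disagreement with Theorem~\ref{thm:galileitype}. Its wildness can also be seen
directly. The quiver with relations for $\LL^1$ is the preprojective algebra of
type $A_\infty$, and the preprojective algebra of type $A_6$ is a wild quotient
of it, see \cite{GLS05}.
\end{remark}

\section{Proof of Theorem~\ref{thm:type}}\label{s5}

Let $U$ be a finite-dimensional $H$-module and let $A=\Sym(U)/I$, where $I$ is
an $H$-stable graded ideal contained in degrees at least $2$. As in the proof
of Theorem~\ref{thm:quiver}, the finite-dimensional $(A,H)$-modules on which
$U$ acts nilpotently are nilpotent representations of $\Gamma(U)$ with
relations. So the terminology of Subsection~\ref{s3.4} applies to the pair
$(A,H)$. The category $\F_\chi$ corresponds to $U=W$ and $A=R$, and the
category $\HH_\chi$ corresponds to $U=N^*$ and $I=0$.

\subsection{Counting parameters}

Recall that a finite-dimensional algebra $B$ is tame if, in each dimension, its
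indecomposable modules lie in finitely many algebraic families parametrized by
a point or an affine line. It is wild if there is a
$B$-$\C\langle z_1,z_2\rangle$-bimodule, free of finite rank on the right, such
that tensoring with it preserves indecomposability and non-isomorphism of
finite-dimensional modules. The following bound is standard, cf.\ \cite{dlP91}.

\begin{lemma}\label{lem:count}
Let $B$ be tame, and let $(M_y)_{y\in Y}$ be an algebraic family of
$D$-dimensional $B$-modules. If each isomorphism class occupies a subset of $Y$
of dimension at most $e$, then $\dim Y\leq e+D$.
\end{lemma}

\begin{proof}
A module of dimension $D$ has at most $D$ indecomposable summands. So there is
a family $(M'_z)_{z\in Y'}$ with $\dim Y'\leq D$ which meets all isomorphism
classes of dimension $D$. The set $\{(y,z):M_y\cong M'_z\}$ is constructible.
It surjects onto $Y$, and its fibers over $Y'$ have dimension at most $e$.
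\end{proof}

The next lemma is a form of the amenability of compact groups' representation
rings. It supplies a substitute for the regular module when $H$ is infinite.

\begin{lemma}\label{lem:regular}
Put $E_k:=(\C\oplus U)^{\otimes k}$. If $U'$ is a submodule of a tensor power
of $U$, then
\[ \lim_{k\to\infty}
\frac{\dim\Hom_H(U'\otimes E_k,E_k)}{\dim\End_H(E_k)}=\dim U'. \]
\end{lemma}

\begin{proof}
Let $H_c$ be a maximal compact subgroup of $H$. By orthogonality of characters,
the ratio is the integral of $\overline{\ch U'}$ against the probability
measure on $H_c$ with density proportional to $|1+\ch U|^{2k}$. The continuous
function $|1+\ch U|$ attains its maximum $1+\dim U$ exactly at the elements
acting trivially on $U$. So the mass outside any neighborhood of this set tends
to zero. On this set, $\ch U'$ equals $\dim U'$.
\end{proof}

\subsection{The wild cases}

Suppose that $U=\bigoplus_{j\geq1}U_j$ is an $H$-stable grading. It induces
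gradings on $\Sym(U)$ and $\Lambda^2U$. For
$\mathbf d=(d_0,\dots,d_l)\in\Z_{\geq0}^{l+1}$, put
\[ q(\mathbf d):=\sum_id_i^2-
\sum_{i<j}\big(\dim U_{j-i}-\dim(\Lambda^2U)_{j-i}\big)d_id_j. \]

\begin{lemma}\label{lem:wild}
Suppose that $I$ lies in degrees greater than $l$ for this grading, and that
$q(\mathbf d)<0$. Then $(A,H)$ is wild.
\end{lemma}

\begin{proof}
For a finite-dimensional $H$-module $E$, write
$h(U'):=\dim\Hom_H(U'\otimes E,E)$. By Lemma~\ref{lem:regular}, we can fix $E$
so that
\[ c:=\sum_{i<j}\big(h(U_{j-i})-h((\Lambda^2U)_{j-i})\big)d_id_j
-h(\C)\sum_id_i^2>0. \]
For $t\geq1$, consider the graded $H$-module $M=\bigoplus_{i=0}^lM_i$ with
$M_i=E^{\oplus td_i}$. The space $\mathcal V:=\Hom_H(U\otimes M,M)$ is graded.
Let $Y$ be the subvariety of its degree zero part $\mathcal V_0$ on which the
elements of $U$ commute. The ideal $I$ acts as zero for degree reasons, so $Y$
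parametrizes $(A,H)$-modules. They all have Loewy length at most $l+1$ and
composition factors occurring in $E$. Thus they are modules over one truncation
$B$, independent of $t$, and their dimension $D$ over $B$ is linear in $t$.

The variety $Y$ contains $0$ and is the zero set of a polynomial map from
$\mathcal V_0$ to the degree zero part of $\Hom_H(\Lambda^2U\otimes M,M)$. Put
$e:=\dim\End_H(M)_0=t^2h(\C)\sum_id_i^2$. Counting equations gives
\[ \dim Y\geq e+ct^2. \]
The isomorphism classes are the intersections with $Y$ of the orbits
$\mathcal O$ of $\Aut_H(M)$ in $\mathcal V$. For $y\in\mathcal O\cap Y$, the
tangent space $T_y\mathcal O$ is the image of the infinitesimal action
$\End_H(M)\to\mathcal V$ at $y$. This map preserves degrees, because $y$ has
degree zero. Hence
\begin{equation}\label{eq:tangent}
T_y(\mathcal O\cap Y)\subseteq T_y\mathcal O\cap\mathcal V_0
=\End_H(M)_0\cdot y,
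\end{equation}
and so $\dim(\mathcal O\cap Y)\leq e$. If $B$ were tame, Lemma~\ref{lem:count}
would give $ct^2\leq D$ for all $t$, which is impossible.
\end{proof}

We apply this lemma in three situations.
\begin{enumerate}[(1)]
\item Let $\dim U\geq3$. Take $U=U_1$ and $\mathbf d=(1,1)$. Then
$q(\mathbf d)=2-\dim U<0$.
\item Let $\dim U=2$, and suppose that $I\cap\Sym^2(U)=0$. Take $U=U_1$ and
$\mathbf d=(1,2,1)$. Then $q(\mathbf d)=6-8+1=-1$.
\item Let $A=R$ and $\dim W=2$, and suppose that $\Sym^2(W)^H$ is non-zero and
consists of degenerate elements. Then it contains a non-zero square $w_1^2$.
The line $\C w_1$ is $H$-stable, and we choose an $H$-stable complement
$\C w_2$. The invariants are spanned by monomials in $w_1,w_2$. Put
$\deg w_1=3$ and $\deg w_2=2$. The non-constant monomials of degree at most $5$
are $w_1$, $w_2$, $w_2^2$ and $w_1w_2$. The first two are not invariant, since
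$W^H=0$. Nor are the last two, since $w_1^2+w_2^2$ and $w_1w_2$ are
non-degenerate. So $I$ lies in degrees greater than $5$. For
$\mathbf d=(2,2,2,2,2,1)$, the terms with $j-i=2,3,5$ give
\[ q(\mathbf d)=21-14-10+2=-1. \]
\end{enumerate}
These cover all cases in which Theorem~\ref{thm:type} asserts wildness.

\subsection{The tame cases}

If $\dim U\leq1$, then at most one arrow starts, and at most one arrow ends, at
each vertex of $\Gamma(U)$. So all truncations are Nakayama algebras and have
finite type.

Now let $W$ be an orthogonal plane. Choose a basis $w_+,w_-$ of $W$ such that
$w_+w_-$ is invariant. The group $H$ permutes the lines $\C w_\pm$. Let $H'$ be
the subgroup, of index at most $2$, which preserves both. It acts on $w_\pm$ by
characters $\eta^{\pm1}$. The algebra $R$ is a quotient of
$A':=\C[w_+,w_-]/(w_+w_-)$.

The quiver of $(A',H')$ has the arrows
$w_\pm\colon\sigma\to\sigma\otimes\eta^{\pm1}$, and the relations are
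$w_+w_-=w_-w_+=0$. Exactly one arrow of each sign starts, and exactly one ends,
at each vertex. Hence all truncations of $(A',H')$ are string algebras. By
\cite{BR87}, their indecomposable modules are the string and band modules. In
particular, they are tame.

Let $B$ be a truncation of $(R,H)$. Restriction to $H'$ sends all $B$-modules
to modules over one truncation $B'$ of $(A',H')$, and multiplies dimensions by
at most a constant. By averaging over $H/H'$, every $(R,H)$-module is a direct
summand of the module induced from its restriction to $H'$. By the
Krull--Schmidt theorem, restriction is therefore finite-to-one on isomorphism
classes.

Suppose that $B$ is wild. For each $t$, we then get an algebraic family of
$B$-modules of dimension $O(t)$, parametrized by the pairs of $t\times t$
matrices. In this family, the isomorphism classes are the conjugacy classes of
pairs, which have dimension at most $t^2$. After restriction to $H'$, each
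isomorphism class is a finite union of conjugacy classes. Lemma~\ref{lem:count}
for $B'$ gives $2t^2\leq t^2+O(t)$, a contradiction. So $B$ is tame. This
completes the proof of Theorem~\ref{thm:type}(a) and (c).

\subsection{Completing the proof of Theorem~\ref{thm:type}}

It remains to prove (b) when $W$ is an orthogonal plane. We keep the notation
of the previous subsection.

Suppose that $H/K$ is infinite, so that $\eta$ has infinite order. Taking
determinants shows that $\sigma\otimes\eta^k\not\cong\sigma$ for all
$\sigma\in\widehat{H'}$ and $k\neq0$. The letters $w_+$ and $w_-^{-1}$ move a
vertex by $\eta$, while $w_-$ and $w_+^{-1}$ move it by $\eta^{-1}$. Letters of
these two kinds cannot be adjacent in a string, since they would either cancel,
or form a relation or the inverse of one. So a string never returns to a
vertex. Thus $B'$ has finitely many strings and no bands, and is of finite
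type. Every indecomposable $B$-module is a summand of the module induced from
an indecomposable summand of its restriction. Hence $B$ is of finite type as
well.

Suppose that $H/K$ is finite, and let $E$ be its regular module. Repeat the
construction in the proof of Lemma~\ref{lem:wild} with $W=U_1$,
$\mathbf d=(1,1)$ and $t=1$. Since $W\otimes E\cong E\oplus E$, the variety
$Y=\Hom_H(W\otimes E,E)$ has dimension $2\dim E=e$. The scalars in
$\End_H(M)_0$ act trivially on $Y$. So, by \eqref{eq:tangent}, each isomorphism
class occupies a subset of $Y$ of dimension at most $e-1$. Hence one truncation
has infinitely many non-isomorphic modules of the same dimension, and $\F_\chi$
is not discrete. \qed

\begin{thebibliography}{9999999}

\bibitem[BSW10]{BSW10}
R.~Bocklandt, T.~Schedler, and M.~Wemyss.
Superpotentials and higher order derivations.
{\em J. Pure Appl. Algebra}, 214:1501--1522, 2010.

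\bibitem[BR87]{BR87}
M.~C.~R. Butler and C.~M. Ringel.
Auslander-Reiten sequences with few middle terms and applications to string
algebras. {\em Comm. Algebra}, 15:145--179, 1987.

\bibitem[CD81]{CD81}
C.~Champetier and P.~Delorme.
Sur les repr\'esentations des groupes de d\'eplacements de Cartan.
{\em J. Funct. Anal.}, 43:258--279, 1981.

\bibitem[Dro72]{Dro72}
Yu.~A. Drozd.
Representations of commutative algebras.
{\em Funct. Anal. Appl.}, 6:286--288, 1972.

\bibitem[Dro80]{Dro80}
Yu.~A. Drozd.
Tame and wild matrix problems.
In {\em Representation theory II}, Lecture Notes in Math. 832, pages 242--258.
Springer, 1980.

\bibitem[GE26]{GE26}
Y.~Gaudillot-Estrada.
Covariant representations of algebraic group actions and applications.
arXiv:2603.06259, 2026.

\bibitem[GLS05]{GLS05}
C.~Geiss, B.~Leclerc, and J.~Schr\"oer.
Semicanonical bases and preprojective algebras.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 38:193--253, 2005.

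\bibitem[Gui79]{Gui79}
A.~Guichardet.
Extensions de repr\'esentations induites des produits semi-directs.
{\em J. Reine Angew. Math.}, 310:7--32, 1979.

\bibitem[Kos63]{Kos63}
B.~Kostant.
Lie group representations on polynomial rings.
{\em Amer. J. Math.}, 85:327--404, 1963.

\bibitem[Lun73]{Lun73}
D.~Luna.
Slices \'etales.
{\em Bull. Soc. Math. France, M\'emoire}, 33:81--105, 1973.

\bibitem[Mak12]{Mak12}
I.~Makedonskyi.
On wild Lie algebras. arXiv:1202.1401, 2012.

\bibitem[MM20]{MM20}
V.~Mazorchuk and R.~Mr{\dj}en.
Lie algebra modules which are locally finite over the semi-simple part.
arXiv:2001.02967, 2020.

\bibitem[MM21]{MM21}
V.~Mazorchuk and R.~Mr{\dj}en.
$\mathfrak{sl}_2$-Harish-Chandra modules for $\mathfrak{sl}_2\ltimes L(4)$.
arXiv:2107.07323, 2021.

\bibitem[dlP91]{dlP91}
J.~A. de la Pe\~na.
On the dimension of the module-varieties of tame and wild algebras.
{\em Comm. Algebra}, 19:1795--1807, 1991.

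\bibitem[PV94]{PV94}
V.~L. Popov and E.~B. Vinberg.
Invariant theory.
In {\em Algebraic geometry IV}, Encyclopaedia Math. Sci. 55. Springer, 1994.

\bibitem[Rad88]{Rad88}
C.~Rader.
Spherical functions on Cartan motion groups.
{\em Trans. Amer. Math. Soc.}, 310:1--45, 1988.

\end{thebibliography}
\end{document}
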